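\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\DET}{\mathrm{DET}}
\newcommand{\RAND}{\mathrm{RAND}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\row}{\mathrm{row}}

\begin{document}

\title{The Approximability of Optimal Interim IR Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study revenue-maximizing deterministic dominant strategy auctions for one item and $n$ bidders with correlated values, under interim individual rationality. Cr\'emer and McLean solved this problem for distributions of full rank. We ask two questions about arbitrary distributions. How well can the optimal auction be approximated in polynomial time? How much more revenue can a randomized auction extract?

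For every $n\ge5$, both answers are exactly $n$. We give a polynomial time deterministic auction that extracts a $1/n$ fraction of the optimal randomized revenue. We show that approximating the optimal deterministic revenue within $n-\eps$ is NP-hard, and that randomization can increase the revenue by a factor of $n-\eps$. For two bidders both answers are exactly $3$. For three and four bidders we determine them up to an additive $2/3$ and $1/3$. Under ex-post individual rationality, in contrast, both quantities are below $2$ for every $n$ and equal $1$ for two bidders.

The lower bounds build on the rigidity technique of Dobzinski and Shaulker, in which rare types tie the fees of a bidder to the allocation in prescribed instances. We make the prescriptions of different bidders conflict, and make the fees of each bidder depend on them in an all-or-nothing way.
\end{abstract}

\section{Introduction}

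\subsubsection*{The Setting}

A seller has one item. The values $v_1,\dots,v_n$ of the bidders are drawn from a joint distribution $\F$, given as an explicit list of instances and probabilities. The seller looks for a deterministic dominant strategy auction with high expected revenue. There are two standard ways to require that bidders be willing to participate:
\begin{itemize}
\item \emph{Ex-post individual rationality (IR)}: a truthful bidder never has negative profit.
\item \emph{Interim IR}: a truthful bidder has non-negative expected profit, conditioned on his own value.
\end{itemize}
For independent values the distinction is immaterial, and Myerson's auction \cite{Mye81} is optimal even among randomized auctions. For correlated values, Dobzinski, Fu, and Kleinberg \cite{DFK11} posed two questions. What approximation ratio can deterministic auctions achieve in polynomial time? How large is the gap between deterministic and truthful-in-expectation auctions?

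These questions were posed, and have since been studied, under ex-post IR. Ronen's lookahead auction \cite{Ron01} is a $2$-approximation. The $2$-lookahead auction is a $5/3$-approximation even to the randomized optimum \cite{DFK11}, and its analysis was improved to about $1.61$ \cite{CHLW11}. For two bidders an optimal auction can be computed efficiently, and randomization does not help \cite{PP11,DFK11}. For three bidders the problem is APX-hard \cite{PP11}. Caragiannis, Kaklamanis, and Kyropoulou \cite{CKK16} prove a hardness factor of $64/63$ and a randomization gap of $14/13$. Related questions for welfare with interdependent values are studied in \cite{LMX26}.

Under interim IR, Cr\'emer and McLean \cite{CM88} extract the entire welfare whenever $\F$ satisfies a full rank condition. Much less is known without it. Albert, Conitzer, and Lopomo \cite{ACL15,ACL16} study the failure of full extraction for one bidder and an external signal. Feldman and Lavi \cite{FL21} show that ex-post IR auctions may extract an arbitrarily small fraction of the interim IR optimum, so the approximations above do not carry over. Closest to our work, Dobzinski and Shaulker \cite{DS22} study distributions for which every good allocation function has high Kolmogorov complexity. They do not consider running time or randomization, and a long description does not rule out an efficient algorithm that receives $\F$ as input. To our knowledge, no hardness of approximation and no matching bounds for either question were known under interim IR.

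\subsubsection*{Tight Bounds for Interim IR Auctions}

We answer both questions under interim IR for every number of bidders other than three and four. For these two values a small additive gap remains.

\vspace{0.1in}\noindent\textbf{Theorem: } Let $n\ge5$ and $\eps>0$. A deterministic interim IR auction that extracts a $1/n$ fraction of the optimal randomized revenue can be computed in polynomial time. It is NP-hard to approximate the optimal deterministic revenue within $n-\eps$, and there are distributions in which randomization increases the revenue by a factor of $n-\eps$. For two bidders the same holds with $3$ in place of $n$.

\vspace{0.1in}
For $n=3$ both quantities lie in $[3,11/3]$, and for $n=4$ they lie in $[4,13/3]$. In particular, unless $\mathrm P=\mathrm{NP}$, no efficient interim IR auction has a constant guarantee like that of the lookahead auction. This is a statement about computation: in our hard distributions a deterministic auction with high revenue may exist, but it cannot be found.

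The algorithm (Section~\ref{sec:alg}) favors a single bidder. It offers him the item at a low price, computes his optimal fees by a linear program, and sells to the others if he declines. Losing a factor of $n$ on the fees is natural. The point of the analysis is that no additional loss is needed for the rest of the revenue. Setting one bidder aside is reminiscent of the fixed price and pivot auctions of \cite{DFK11}.

\subsubsection*{Lower Bounds via Rigidity}

The key idea of \cite{DS22} is as follows. An equal-revenue distribution leaves a bidder with a large profit that only fees can extract. A very rare type of the same bidder also faces these fees, and can afford them only if he gets the item in one prescribed instance. The allocation in an instance of negligible probability thus controls a substantial amount of revenue. Further types with tiny values block all other fees.

We use this idea with two changes. First, the prescriptions in \cite{DS22} can all be met at once, whereas ours conflict. As in the ex-post reduction of \cite{PP11}, monotonicity forces two of them to claim the item in the same instance. Second, the revenue in \cite{DS22} is roughly linear in the number of prescriptions that are met. With such a dependence, splitting the conflicts among the bidders would lose little. We therefore make the fees of a bidder vanish once a small number of his requirements are violated.

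Our main technical theorem (Section~\ref{sec:contests}) embeds a set system in a distribution. Every pair of bidders competes for the elements, and a bidder pays significant fees only if he obtains a hitting set against each opponent. We give two applications (Section~\ref{sec:apps}):
\begin{enumerate}
\item \textbf{Splitting a set system.} If there are two disjoint hitting sets, all $n$ bidders pay fees. Otherwise at most one does. A randomized auction can always split each element in half.
\item \textbf{Competing with the seller.} With two bidders, the elements that neither bidder obtains yield ex-post revenue. This creates a third source of revenue that conflicts with the other two.
\end{enumerate}
The proof (Section~\ref{sec:proof}) is self-contained and uses none of the theorems of \cite{DS22}. As in \cite{CM88,DS22}, payments may be negative. The values in our distributions have polynomial bit length but exponential magnitude, so we do not claim strong NP-hardness.

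\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ bidders. The distribution $\F$ has finite support in $\mathbb R_{\ge0}^n$, with rational values and probabilities. A \emph{mechanism} consists of an allocation function $x:\mathbb R_{\ge0}^n\to[0,1]^n$ with $\sum_ix_i(v)\le1$, and expected payments $p:\mathbb R_{\ge0}^n\to\mathbb R^n$.\footnote{Defining mechanisms only on the product of the marginal supports, as in \cite{DS22}, is equivalent. To extend such a mechanism outside the product, let bidder $i$ choose his best outcome from his menu if $v_{-i}$ is in the product of the other supports, and give him nothing otherwise. Outside the product at most one bidder faces a menu, so this is feasible.} It is \emph{deterministic} if $x$ takes values in $\{0,1\}^n$. Its revenue is $\REV=\E_{v\sim\F}[\sum_ip_i(v)]$.

\begin{definition}
A mechanism is \emph{truthful} if $v_ix_i(v)-p_i(v)\ge v_ix_i(v_i',v_{-i})-p_i(v_i',v_{-i})$ for all $i,v,v_i'$. It is \emph{interim IR} if $\E[v_ix_i(v)-p_i(v)\mid v_i=w]\ge0$ for every $i$ and every $w$ in the support of $v_i$. We let $\RAND(\F)$ be the supremum of the revenue of truthful interim IR mechanisms, and $\DET(\F)$ the supremum over deterministic ones.
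\end{definition}

We call a vector $v_{-i}$ a \emph{line} of bidder $i$. By Myerson's characterization \cite{Mye81}, a mechanism is truthful if and only if $x_i$ is non-decreasing on every line of $i$ (that is, $x$ is \emph{monotone}) and $p_i(v)=q_i(v)+c_i(v_{-i})$ for some function $c_i$, where
\[
u_i(v)=\int_0^{v_i}x_i(z,v_{-i})\,dz,\qquad q_i(v)=v_ix_i(v)-u_i(v).
\]
We call $q_i\ge0$ the \emph{ex-post payment} and $c_i$ the \emph{fee}; this is the decomposition used in \cite{FL21,DS22}. The mechanism is interim IR if and only if
\begin{equation}\label{eq:IR}
\sum_{v_{-i}}\F(w,v_{-i})\,c_i(v_{-i})\le\sum_{v_{-i}}\F(w,v_{-i})\,u_i(w,v_{-i})\qquad\text{for all $i$ and $w$.}
\end{equation}
Zero fees always satisfy \eqref{eq:IR}. For a fixed monotone allocation, the optimal fees are the solution of a linear program of polynomial size.

On each line, $u_i$ is non-decreasing, $1$-Lipschitz, and zero at $0$. Also $u_i(t,v_{-i})\le t\,x_i(v)$ for $t\le v_i$. In a deterministic mechanism every line has a \emph{threshold} $t\in[0,\infty]$. Then $u_i=\max\{v_i-t,0\}$, and the ex-post payment is $t$ for the winner and $0$ for a loser.

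We use one result on ex-post IR auctions.

\begin{proposition}[{\cite[Section 4]{DFK11}; see also \cite{PP11}}]\label{prop:two}
Given a distribution for two bidders, one can compute in polynomial time a deterministic truthful mechanism with zero fees whose revenue is at least that of every truthful mechanism with zero fees.
\end{proposition}

\section{An Approximation Mechanism}\label{sec:alg}

Let $\alpha_n=n+\max\{0,(5-n)/3\}$. Thus $\alpha_2=3$, $\alpha_3=11/3$, $\alpha_4=13/3$, and $\alpha_n=n$ for $n\ge5$.

\begin{theorem}\label{thm:alg}
There is a polynomial time algorithm that, given $\F$, outputs a deterministic, truthful, and interim IR mechanism with revenue at least $\RAND(\F)/\alpha_n$.
\end{theorem}

We define $2n+1$ allocation functions in Section~\ref{sec:rules}. The algorithm computes the optimal fees for each of them and outputs the best of the resulting mechanisms. The analysis is in Section~\ref{sec:alg-analysis}.

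\subsection{The Allocation Functions}\label{sec:rules}

Rank the bidders by value, breaking ties by index. Let $S(v)$ be the set of the two highest ranked bidders. Let $v_{(2)}$ and $v_{(3)}$ be the second and third highest values, and let $\theta_i$ be the second highest value in $v_{-i}$. For $n=2$ set $v_{(3)}=\theta_i=0$. Then $\theta_i=v_{(3)}$ if $i\in S(v)$, and $\theta_i=v_{(2)}$ otherwise.

The first function is the $2$-lookahead auction \cite{Ron01,DFK11}, denoted $x^{\LA}$. A \emph{cell} is obtained by fixing the set $S(v)$ and the values of all bidders outside it. In a cell of probability zero the item is not sold. In any other cell, apply Proposition~\ref{prop:two} to the conditional distribution of the two top values. Then raise every threshold to the smallest winning value in the conditional support of that bidder, or to $\infty$ if there is none. This preserves feasibility and does not decrease the revenue.

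Each line of bidder $j$ meets exactly one cell in which $j\in S(v)$, and his threshold in that cell is infinite or lies in the cell. Hence $x^{\LA}$ is monotone, with the same thresholds. Let $r(v)$ be its total ex-post payment at $v$. Fixing the values outside $S(v)$ in any truthful mechanism and dropping the fees gives a two-bidder mechanism. So the ex-post payments $q$ of every truthful mechanism satisfy
\begin{equation}\label{eq:LA}
\E[r(v)]\ge\E\Big[\sum_{j\in S(v)}q_j(v)\Big].
\end{equation}

For every bidder $i$ we define two functions that favor him:
\begin{itemize}
\item $x^{i,+}$: if $i\in S(v)$, give the item to $i$. Otherwise allocate as in $x^{\LA}$.
\item $x^{i,-}$: if $v_i\ge\theta_i/2$, give the item to $i$. Otherwise give it to the highest ranked other bidder.
\end{itemize}

\begin{observation}\label{obs:rules}
Both functions are monotone. In $x^{i,+}$ the threshold of $i$ is $\theta_i$, and when $i$ loses the total ex-post payment is $r(v)$. In $x^{i,-}$ the threshold of $i$ is $\theta_i/2$, and when $i$ loses the total ex-post payment is $\theta_i$.
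\end{observation}

\begin{proof}
The statements about bidder $i$ are immediate. Fix $j\ne i$ and $v_{-j}$. In $x^{i,+}$, bidder $j$ never wins if $i$ is the highest ranked bidder in $v_{-j}$, and otherwise he wins exactly as in $x^{\LA}$. In $x^{i,-}$ with $n=2$ he never wins. With $n\ge3$, let $z=\max_{l\ne i,j}v_l$. Bidder $j$ wins if and only if $v_i<z/2$ and he outranks all bidders other than $i$. In that case his threshold is $z=\theta_i$.
\end{proof}

\subsection{Analysis of the Revenue}\label{sec:alg-analysis}

Fix a truthful interim IR mechanism $M$, possibly randomized. Throughout this subsection $x,u,q,c$ refer to $M$. The next lemma transfers the fees of one bidder from $M$ to a deterministic mechanism.

\begin{lemma}\label{lem:transfer}
Let $x'$ be a deterministic monotone allocation function with ex-post payments $q'$, in which bidder $i$ has finite thresholds $t(v_{-i})$. With optimal fees, the revenue of $x'$ is at least
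\[
\E[c_i(v_{-i})]+\E\Big[\sum_jq'_j(v)-u_i(t(v_{-i}),v_{-i})\Big].
\]
\end{lemma}

\begin{proof}
Charge bidder $i$ the fee $c_i(v_{-i})-u_i(t(v_{-i}),v_{-i})$, and charge no other fees. Since $u_i$ is non-decreasing and $1$-Lipschitz, $u_i(w,v_{-i})-u_i(t,v_{-i})\le\max\{w-t,0\}$. So \eqref{eq:IR} for $M$ implies \eqref{eq:IR} for the new mechanism.
\end{proof}

Let $\Delta_i^+(v)$ and $\Delta_i^-(v)$ be the expression inside the second expectation for $x'=x^{i,+}$ and $x'=x^{i,-}$, respectively. Put $\Delta_i=\frac13\Delta_i^++\frac23\Delta_i^-$.

\begin{lemma}\label{lem:gain}
For every $v$, \ $\sum_{i=1}^n\Delta_i(v)\ge\frac{n-2}{3}\,r(v)+\sum_{i\notin S(v)}q_i(v)$.
\end{lemma}

\begin{proof}
Let $i\notin S(v)$, so $\theta_i=v_{(2)}$. In $x^{i,+}$ bidder $i$ loses, and $\Delta_i^+\ge r(v)-v_{(2)}$. If he loses in $x^{i,-}$, then $\Delta_i^-\ge v_{(2)}-v_{(2)}/2$. If he wins, then $v_i\ge v_{(2)}/2$, and $\Delta_i^-\ge v_{(2)}/2-u_i(v)$. In both cases
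\[
\Delta_i(v)\ge\tfrac13\big(r(v)-v_{(2)}\big)+\tfrac23\big(v_{(2)}/2-u_i(v)\big)\ge\tfrac13r(v)-u_i(v).
\]
Now let $i\in S(v)$. He wins in both functions, at a threshold $t\in\{v_{(3)},v_{(3)}/2\}$ that is at most $v_i$. Since $t-u_i(t,v_{-i})\ge t(1-x_i(v))$, we get $\Delta_i(v)\ge\frac12v_{(3)}(1-x_i(v))$. Let $y=\sum_{i\notin S(v)}x_i(v)$. By feasibility, $\sum_{i\in S(v)}(1-x_i(v))\ge1+y\ge2y$. Therefore
\[
\sum_{i\in S(v)}\Delta_i(v)\ge v_{(3)}\,y\ge\sum_{i\notin S(v)}v_ix_i(v)=\sum_{i\notin S(v)}\big(q_i(v)+u_i(v)\big).
\]
Adding the bounds for all bidders proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $A$ be the revenue of the output, and let $\gamma=\alpha_n-n$. We have $A\ge\E[r]$, and by Lemma~\ref{lem:transfer}, $A\ge\E[c_i]+\E[\Delta_i]$ for every $i$. Since $\gamma+\frac{n-2}3\ge1$, Lemma~\ref{lem:gain} and \eqref{eq:LA} give
\[
\alpha_nA\ge\gamma\,\E[r]+\sum_i\big(\E[c_i]+\E[\Delta_i]\big)\ge\sum_i\E[c_i]+\E[r]+\E\Big[\sum_{i\notin S(v)}q_i(v)\Big]\ge\REV(M).
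\]
This holds for every $M$. The algorithm solves at most one two-bidder problem per instance in the support and $2n+1$ linear programs, so it runs in polynomial time.
\end{proof}

\section{Contests}\label{sec:contests}

This section defines the object that we embed in a distribution, states the main technical theorem, and records two basic properties.

\subsection{Definitions}

\begin{definition}
A \emph{contest} for $n$ bidders consists of a family $\C$ of non-empty subsets of $[m]$, positive integers $L\le K\le R$ and $\Lambda$, and rational numbers $\omega_1,\dots,\omega_m\in[0,1]$ that are all zero unless $n=2$. For $k\in[R]$ and $e\in\{0,\dots,m\}$ define the \emph{level} and the \emph{signals}
\[
a_{k,e}=(4\Lambda)^{(k-1)(m+1)+e+1},\qquad s_1(k,e)=a_{k,e},\qquad s_j(k,e)=\Lambda a_{k,e}\quad(j\ge2).
\]
For $j\ne i$, the \emph{test line} $\ell_{j,k,e}$ of bidder $i$ is the line on which bidder $j$ has value $s_j(k,e)$ and all remaining bidders have value $0$. The \emph{crossing} of $i$ and $j$ at $(k,e)$ is the instance with $v_i=s_i(k,e)$, $v_j=s_j(k,e)$, and all other values $0$.
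\end{definition}

Informally, $L$ is the revenue at stake for each bidder, $R$ is the number of copies of the set system, and $K$ is the number of violated copies that destroys this revenue. The element $0$ is a dummy.

\begin{definition}
Fix a monotone allocation function and a bidder $i$. For $j\ne i$, $k\in[R]$, and $e\in[m]$, bidder $i$
\begin{itemize}
\item \emph{passes} the test $(j,k,e)$ if $u_i(\frac34a_{k,e},\ell_{j,k,e})\ge\frac LKa_{k,e}$;
\item \emph{fails} the test $(j,k,e)$ if $u_i(a_{k,e},\ell_{j,k,e})=0$.
\end{itemize}
A test may be neither passed nor failed. Bidder $i$ \emph{clears} the round $(j,k)$ if every $C\in\C$ contains an element $e$ such that he passes $(j,k,e)$. He \emph{misses} the round if for some $C\in\C$ he fails $(j,k,e)$ for all $e\in C$. He is \emph{blocked} if he misses at least $K$ rounds.
\end{definition}

\begin{definition}
A monotone allocation function $x$ is \emph{confined} if $x_i(v)>0$ implies that $v_{-i}=\ell_{j,k,e}$ for some $j,k,e$ and that $v_i\ge a_{k,e}/2$. For $n=2$, the \emph{market revenue} of a monotone allocation function $x$ is
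\[
W(x)=\sum_{k\in[R]}\sum_{e\in[m]}\omega_e\cdot\frac{q_1(a_{k,e},\Lambda a_{k,e})+q_2(a_{k,e},\Lambda a_{k,e})}{\Lambda a_{k,e}}.
\]
For $n>2$ we set $W(x)=0$.
\end{definition}

\subsection{The Main Technical Theorem}

\begin{theorem}\label{thm:main}
Given a contest, one can compute a distribution $\F$ and a number $Z>0$, in time polynomial in $n,m,|\C|,R,\Lambda$ and the bit length of $\omega$, such that:
\begin{enumerate}
\item If every bidder clears all his rounds in a confined allocation function $x$, then some truthful interim IR mechanism satisfies
\[
Z\cdot\REV\ge n(L-2)+W(x).
\]
This mechanism is deterministic if $x$ is.
\item Every deterministic truthful interim IR mechanism, with allocation function $x$ and with $\beta$ bidders who are not blocked, satisfies
\[
Z\cdot\REV\le\beta L+W(x)+3\Lambda n^2.
\]
\end{enumerate}
\end{theorem}

\subsection{Basic Properties}

A \emph{hitting set} is a subset of $[m]$ that intersects every member of $\C$.

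\begin{observation}\label{obs:cross}
Suppose that $x_1,\dots,x_n$ take values in $[0,1]$, and that $x_i(v)>0$ only if $v_{-i}=\ell_{j,k,e}$ and $v_i\ge a_{k,e}/2$ for some $j,k,e$. If $x_i(v)>0$ and $x_j(v)>0$ for $i\ne j$, then $v$ is a crossing of $i$ and $j$. Hence it suffices to check feasibility at the crossings.
\end{observation}

\begin{proof}
Both $v_i$ and $v_j$ are positive, and a test line has one positive coordinate. So $v_j=s_j(k,e)$ and $v_i=s_i(k',e')$ for some $k,e,k',e'$, and all other values are $0$. Moreover, $a_{k,e}/2\le v_i\le\Lambda a_{k',e'}$ and $a_{k',e'}/2\le v_j\le\Lambda a_{k,e}$. Distinct levels differ by a factor of at least $4\Lambda$, so $(k,e)=(k',e')$.
\end{proof}

\begin{claim}\label{clm:conflict}
Fix a deterministic monotone allocation function. If bidder $i$ does not fail the test $(j,k,e)$, then he wins the crossing of $i$ and $j$ at $(k,e)$, with an ex-post payment smaller than $a_{k,e}$. If $R\ge2K$ and $\C$ does not have two disjoint hitting sets, then at most one bidder is not blocked.
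\end{claim}

\begin{proof}
If $i$ does not fail, his threshold on $\ell_{j,k,e}$ is smaller than $a_{k,e}\le s_i(k,e)$. This proves the first statement.

For the second, fix $i\ne j$ and $k$. Let $X_i$ be the set of $e\in[m]$ for which $i$ does not fail $(j,k,e)$, and let $X_j$ be the set for which $j$ does not fail $(i,k,e)$. Each crossing has at most one winner, so these sets are disjoint. Thus one of them is not a hitting set, which means that $i$ misses $(j,k)$ or $j$ misses $(i,k)$. There are at least $2K$ values of $k$, so one of $i$ and $j$ is blocked. This holds for every pair of bidders.
\end{proof}

\section{Explicit Constructions of Hard Distributions}\label{sec:apps}

\subsection{Construction I: Splitting a Set System}

\begin{theorem}\label{thm:n}
For every $n\ge2$ and $\eps>0$, it is NP-hard to approximate $\DET(\F)$ within a factor of $n-\eps$ on distributions with $n$ bidders. In addition, there is a distribution with $n$ bidders and $\RAND(\F)>(n-\eps)\DET(\F)$.
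\end{theorem}

\begin{proof}
Deciding whether a family $\C$ has two disjoint hitting sets is the NP-complete \textsc{Set Splitting} problem \cite{Lov73}. Given $\C$, apply Theorem~\ref{thm:main} with
\[
\Lambda=1,\qquad\omega=0,\qquad L=\lceil4n^3/\eps\rceil,\qquad K=8L,\qquad R=2K.
\]

Suppose that $X_1$ and $X_2$ are disjoint hitting sets. For all $i<j$ and all $k$, give bidder $i$ the threshold $a_{k,e}/2$ on $\ell_{j,k,e}$ for $e\in X_1$. Give bidder $j$ the threshold $a_{k,e}/2$ on $\ell_{i,k,e}$ for $e\in X_2$. All other thresholds are infinite. By Observation~\ref{obs:cross} this is a feasible confined allocation function. On each line with a finite threshold the value $\frac34a_{k,e}$ has profit $a_{k,e}/4\ge\frac LKa_{k,e}$, so all rounds are cleared. Hence $Z\cdot\DET(\F)\ge n(L-2)$.

If there are no two disjoint hitting sets, Claim~\ref{clm:conflict} gives $Z\cdot\DET(\F)\le L+3n^2$. The ratio between the two bounds is
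\[
\frac{n(L-2)}{L+3n^2}=n-\frac{n(3n^2+2)}{L+3n^2}>n-\eps.
\]

For the second statement take $m=1$ and $\C=\{\{1\}\}$, which has no two disjoint hitting sets. On every line $\ell_{j,k,1}$, give bidder $i$ the item with probability $1/2$ when $v_i\ge a_{k,1}/2$, and allocate nothing elsewhere. This is feasible by Observation~\ref{obs:cross}. The value $\frac34a_{k,1}$ has profit $a_{k,1}/8=\frac LKa_{k,1}$, so all rounds are cleared and $Z\cdot\RAND(\F)\ge n(L-2)$.
\end{proof}

The reduction is polynomial in $n$ and $1/\eps$, so the hardness also holds when $n$ grows polynomially with the size of $\C$.

\subsection{Construction II: Competing with the Seller}

\begin{theorem}\label{thm:two}
For two bidders and every $\eps>0$, it is NP-hard to approximate $\DET(\F)$ within a factor of $3-\eps$. In addition, there is a distribution with $\RAND(\F)>(3-\eps)\DET(\F)$.
\end{theorem}

We use the hardness of finding independent sets in rainbow-colorable hypergraphs. Each color class of a rainbow coloring is a hitting set, and the complement of a hitting set is independent.

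\begin{proposition}[Guruswami and Lee \cite{GL15}]\label{prop:GL}
Fix an integer $\Lambda\ge3$. Given a family $\C$ of non-empty subsets of $[m]$ and rational weights $\nu_e\ge0$ that sum to $1$, it is NP-hard to distinguish between the following cases: (yes) $[m]$ can be partitioned into $\Lambda$ hitting sets; (no) every hitting set has weight at least $1-1/\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Given $\C$ and $\nu$, apply Theorem~\ref{thm:main} with $n=2$ and
\[
L=12\Lambda^2,\qquad K=4\Lambda L,\qquad R=\Lambda K,\qquad\omega_e=\nu_eL/R.
\]
The total ex-post payment at a crossing is at most $\Lambda a_{k,e}$, so always $W(x)\le L$. Note also that $3\Lambda n^2=L/\Lambda$.

In the yes case, let $X_1$ and $X_2$ be the two lightest parts. Their total weight is at most $2/\Lambda$. For every $k$ and every $e\in[m]$, set exactly one finite threshold:
\begin{itemize}
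\item if $e\in X_1$, bidder $1$ has threshold $a_{k,e}/2$ on $\ell_{2,k,e}$;
\item if $e\in X_2$, bidder $2$ has threshold $a_{k,e}/2$ on $\ell_{1,k,e}$;
\item otherwise, bidder $2$ has threshold $\Lambda a_{k,e}$ on $\ell_{1,k,e}$, and wins at equality.
\end{itemize}
This is feasible by Observation~\ref{obs:cross}. All rounds are cleared, and $W(x)\ge(1-2/\Lambda)L$. Hence
\begin{equation}\label{eq:yes}
Z\cdot\DET(\F)\ge2(L-2)+(1-2/\Lambda)L\ge(3-3/\Lambda)L.
\end{equation}

In the no case there are no two disjoint hitting sets, so $\beta\le1$ by Claim~\ref{clm:conflict}. If $\beta=0$, then $\beta L+W(x)\le L$. If $\beta=1$, the bidder who is not blocked misses fewer than $K$ of his $R$ rounds. In each of the other rounds, the elements whose tests he does not fail have weight at least $1-1/\Lambda$. By Claim~\ref{clm:conflict}, the total ex-post payment at each of the corresponding crossings is smaller than $a_{k,e}$. Therefore
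\[
W(x)\le\frac LR\Big(K+R\Big(\frac1\Lambda+\frac1\Lambda\Big)\Big)=\frac{3L}\Lambda.
\]
In both cases $Z\cdot\DET(\F)\le(1+4/\Lambda)L$. The ratio between \eqref{eq:yes} and this bound exceeds $3-\eps$ for a large enough constant $\Lambda$.

For the second statement take $m=1$, $\C=\{\{1\}\}$, and $\nu_1=1$, which is a no instance. For each $k$ write $a=a_{k,1}$. On $\ell_{2,k,1}$, give bidder $1$ the item with probability $1/\Lambda$ when $v_1\ge a/2$. On $\ell_{1,k,1}$, give bidder $2$ the item with probability $1/\Lambda$ when $a/2\le v_2<\Lambda a$, and with probability $1-1/\Lambda$ when $v_2\ge\Lambda a$. This is monotone, and the probabilities at the crossing sum to $1$. For both bidders the value $\frac34a$ has profit $a/(4\Lambda)=\frac LKa$, so all rounds are cleared. Finally,
\[
q_2(a,\Lambda a)=\Lambda a(1-1/\Lambda)-(\Lambda a-a/2)/\Lambda\ge(1-2/\Lambda)\Lambda a.
\]
So $W(x)\ge(1-2/\Lambda)L$, and \eqref{eq:yes} holds with $\RAND$ in place of $\DET$.
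\end{proof}

Theorems~\ref{thm:alg}, \ref{thm:n}, and~\ref{thm:two} together give the results stated in the introduction.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first construct the distribution (Section~\ref{sec:construction}) and then analyze its revenue (Section~\ref{sec:analysis}).

Each bidder has $L$ \emph{payers}. Their values form an equal-revenue distribution, so their total profit is about $L$ and only fees can extract it. The fee on each test line is limited by a rare \emph{tester}. Rare \emph{guards} with tiny values limit the fees of the payers in terms of the fees on the test lines. For this to work, a test line at level $a$ needs weight about $1/a$, which gives the opponent who holds the signal a large surplus. That surplus must stay out of the seller's reach. We protect it from ex-post payments by placing almost all of the weight on one \emph{background} type, given which the signals have an equal-revenue distribution. We protect it from fees by giving each signal a \emph{twin} with a tiny value and the same beliefs.

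\subsection{Part 1: the Construction}\label{sec:construction}

We define weights $\mu(v)\ge0$, let $Z$ be their sum, and set $\F=\mu/Z$. We refer to the values of a bidder as his \emph{types}. The \emph{row} of type $w$ of bidder $i$ is the vector $\row(w)=\mu(w,\cdot)$, indexed by the lines of $i$. We write rows as formal sums of lines, and $|\rho|$ is the sum of the entries of a vector $\rho$.

The construction has a parameter $\delta>0$, on which the number $N$ of instances in the support does not depend. We set
\[
\delta=\frac1{3mN\Lambda}.
\]
Some types are called \emph{small}. They receive arbitrary distinct rational values in $(0,\delta)$ of polynomial bit length.

\subsubsection{The Signal Types}

The \emph{signal types} of bidder $j$ are the signals $s_j(k,e)$, a small \emph{twin} $s'_j(k,e)$ for each signal, and small types $\tau_0,\dots,\tau_L$.

Fix a bidder $i$. Let $\ell'_{j,k,e}$ be the line obtained from $\ell_{j,k,e}$ by replacing the signal by its twin. Let $\lambda_d$ be the line on which bidder $(i\bmod n)+1$ has value $\tau_d$ and all remaining bidders have value $0$. For $d\in[L]$ let $b_d=2^d\Lambda a_{R,m}$. Define
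\[
g_{j,k,e}=\frac{\ell_{j,k,e}+\delta\,\ell'_{j,k,e}}{a_{k,e}},\qquad G_{j,k}=\sum_{e=0}^mg_{j,k,e},\qquad h_d=\frac{\lambda_0+\delta\,\lambda_d}{b_d},\qquad H=\sum_{d=1}^Lh_d.
\]
The levels are distinct powers of $4\Lambda$ and $b_d\ge4\cdot2^d$, so $|G_{j,k}|\le1$ and $|H|\le1$.

\subsubsection{The Observer Types}

The \emph{observer types} of bidder $i$ and their rows are listed below. The indices range over $d\in[L]$, $j\ne i$, $k\in[R]$, $e\in[m]$, and $C\in\C$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Type & Value & Row\\
\hline
payer $d$ & $b_d$ & $h_d$\\
background & small & $\sum_{j,k}G_{j,k}$\\
tester $(j,k,e)$ & $(1-\frac j{4n})\,a_{k,e}$ & $\delta\,g_{j,k,e}$\\
round guard $(j,k)$ & small & $\delta\,G_{j,k}$\\
set guard $(j,k,C)$ & small & $\delta\,\big(G_{j,k}-\sum_{e\in C}g_{j,k,e}+\frac1KH\big)$\\
\hline
\end{tabular}
\end{center}
All rows are non-negative. The value of a tester lies in $[\frac34a_{k,e},a_{k,e})$, an interval that contains no signal, and the payers exceed all signals. Thus all types of a bidder have distinct values. Each instance in the table has one observer type, one signal type, and zeros elsewhere, so no instance is listed twice.

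\subsubsection{The Market}

If $n=2$, we add four instances for every $k\in[R]$ and $e\in[m]$. Omitting the arguments $(k,e)$, and writing $\eta=\omega_e/(\Lambda a_{k,e})$, their weights are
\[
\mu(s_1,s_2)=\eta,\qquad\mu(s_1',s_2)=\mu(s_1,s_2')=\delta\eta,\qquad\mu(s_1',s_2')=\delta^2\eta.
\]
The ex-post payments in the crossings $(s_1,s_2)$, weighted by $\mu$, sum to exactly $W(x)$.

This completes the construction, which clearly takes polynomial time. Every weight is at most $1$. Counting the instances of the background types and of the payers gives
\begin{equation}\label{eq:N}
N\ge n(n-1)R(m+1)\qquad\text{and}\qquad N\ge L.
\end{equation}

\begin{observation}\label{obs:twin}
For every signal, $\row(s'_j(k,e))=\delta\cdot\row(s_j(k,e))$.
\end{observation}

\begin{proof}
In the table, a signal and its twin appear only through $g_{j,k,e}$, with weights in ratio $1:\delta$. The same ratio holds in the market.
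\end{proof}

\subsection{Part 2: Analysis of the Revenue}\label{sec:analysis}

Fix a bidder $i$ and his fees. For a vector $\rho$ indexed by his lines, write $c(\rho)=\sum_\ell\rho(\ell)c_i(\ell)$. His fees contribute $\Phi_i=\sum_wc(\row(w))$ to $Z\cdot\REV$. Condition \eqref{eq:IR} for type $w$ reads
\begin{equation}\label{eq:rowIR}
c(\row(w))\le\sum_\ell\mu(w,\ell)\,u_i(w,\ell),
\end{equation}
and the right-hand side lies between $0$ and $w\cdot|\row(w)|$. We use the notation
\[
P=c(H),\qquad y_{j,k,e}=c(g_{j,k,e}),\qquad Y_{j,k}=c(G_{j,k}).
\]
The payers contribute $P$ to $\Phi_i$, and the background type contributes $\sum_{j,k}Y_{j,k}$. The two parts of the theorem follow from the next two propositions.

\begin{proposition}\label{prop:lower}
Suppose that every bidder clears all his rounds in a confined allocation function $x$. Then there is a truthful interim IR mechanism that agrees with $x$ on all test lines, is deterministic if $x$ is, and has $\Phi_i\ge L-2$ for every $i$.
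\end{proposition}

\begin{proposition}\label{prop:upper}
Consider a deterministic truthful interim IR mechanism with allocation function $x$. Then $\sum_v\mu(v)\sum_iq_i(v)\le W(x)+2\Lambda n^2+1$. Moreover, $\Phi_i\le L+1$ for every bidder, and $\Phi_i\le1$ for every blocked bidder.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the mechanism of Proposition~\ref{prop:lower}, all ex-post payments are non-negative and those at the crossings contribute $W(x)$. This gives the first part. Proposition~\ref{prop:upper} gives $Z\cdot\REV\le\beta L+n+W(x)+2\Lambda n^2+1$, and $n+1\le\Lambda n^2$. This gives the second part.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Extend $x$ by giving each bidder $i$ the item on his line $\lambda_0$ when $v_i\ge1$. In such an instance all other values are smaller than $1$, and no bidder is ever allocated with a value smaller than $1$. So the extension is feasible and monotone.

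The fees of bidder $i$ are zero, except for the following:
\begin{enumerate}
\item On $\lambda_d$, for $d\in[L]$, the fee is $(b_d-1)/\delta$.
\item On $\ell_{j,k,e}$, for a test $(j,k,e)$ that he passes, the fee is $\frac LKa_{k,e}$.
\item On $\ell_{j,k,0}$ the fee is the non-positive number that makes $Y_{j,k}=0$.
\item If $n=2$, consider for each $k\in[R]$ and $e\in[m]$ the line on which the other bidder is the tester $(i,k,e)$. Among the types of $i$, only $s_i(k,e)$ and its twin have weight on this line. Its fee is chosen so that $c(\row(s_i(k,e)))=0$.
\end{enumerate}
Thus $y_{j,k,e}=L/K$ for passed tests, and $y_{j,k,e}=0$ for all other tests. We verify \eqref{eq:rowIR} type by type.
\begin{itemize}
\item \emph{Payer $d$.} The left-hand side is $c(h_d)=1-1/b_d$. The right-hand side is $(b_d-1)/b_d$, from the line $\lambda_0$. Summing over $d$ gives $L-1\le P\le L$.
\item \emph{The background type and the round guards.} The left-hand side is $0$.
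\item \emph{Tester $(j,k,e)$.} If the test is not passed, the left-hand side is $0$. Otherwise it is $\delta L/K$, and the right-hand side is at least $\frac\delta{a_{k,e}}u_i(\frac34a_{k,e},\ell_{j,k,e})\ge\delta L/K$.
\item \emph{Set guard $(j,k,C)$.} The left-hand side is $\delta(P/K-\sum_{e\in C}y_{j,k,e})$. It is at most $0$, since the round is cleared and $P\le L$. It is also at least $-\delta m$.
\item \emph{The signal types and the type $0$.} The lines in items 1--3 have weight in these rows only through the market. The market affects only a signal $s_i(k,e)$ with $e\in[m]$ and its twin. For these types the left-hand side is $0$ by item 4 and Observation~\ref{obs:twin}. For the remaining types, no line in the row has a fee.
\end{itemize}
So the mechanism is interim IR. Only the set guards contribute negatively to $\Phi_i$, and there are at most $N$ of them. Hence $\Phi_i\ge P-\delta mN\ge L-2$. \qed

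\subsection{Proof of Proposition~\ref{prop:upper}}

We bound the ex-post payments and the fees separately.

\begin{claim}\label{clm:expost}
$\sum_v\mu(v)\sum_iq_i(v)\le W(x)+2\Lambda n^2+1$.
\end{claim}

\begin{proof}
Divide the pairs $(v,i)$, with $v$ in the support and $v_i>0$, into four classes.
\begin{enumerate}
\item \emph{$v_i$ is a payer and $v_{-i}=\lambda_0$.} If $t$ is the threshold on this line, the contribution is at most $t\sum_{d:\,b_d\ge t}1/b_d\le2$. The total over all bidders is at most $2n$.
\item \emph{$v_i$ is a signal and another bidder has his background type.} There are $n(n-1)$ such lines. On each, the signal $s=s_i(k,e)$ has weight $1/a_{k,e}\le\Lambda/s$, and the signals grow by factors of at least $4$. With threshold $t$, the line contributes at most $t\sum_{s\ge t}\Lambda/s\le2\Lambda$.
\item \emph{$v$ is a crossing in the market.} These pairs contribute $W(x)$.
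\item \emph{All other pairs.} We claim that $\mu(v)v_i\le\Lambda\delta$. If $v_i$ is small, this holds since $\mu(v)\le1$. If $v_i=b_d$, the weight is $\delta/b_d$. If $v_i$ is a tester or a signal of level $a$, then $v_i\le\Lambda a$ and the weight is at most $\delta/a$. There are at most $2N$ pairs and $q_i(v)\le v_i$, so this class contributes at most $2N\Lambda\delta\le1$.
\end{enumerate}
Finally, $2n+2\Lambda n(n-1)\le2\Lambda n^2$.
\end{proof}

Now fix a bidder $i$.

\begin{lemma}\label{lem:rest}
$\Phi_i\le P+\sum_{j,k}Y_{j,k}+N\delta$.
\end{lemma}

\begin{proof}
Let $w$ be a type that is neither a payer nor the background type. We show that $c(\row(w))$ is at most $\delta$ times the number of instances in its row. If $w$ is $0$ or small, then \eqref{eq:rowIR} gives $c(\row(w))\le\delta|\row(w)|$, and all weights are at most $1$. If $w$ is a tester, each of its instances has $w\,\mu(v)\le\delta$, and we apply \eqref{eq:rowIR} again. If $w$ is a signal with twin $w'$, then Observation~\ref{obs:twin} and \eqref{eq:rowIR} for $w'$ give
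\[
c(\row(w))=\frac{c(\row(w'))}\delta\le|\row(w')|=\delta\,|\row(w)|.
\]
Each instance belongs to the row of exactly one type of bidder $i$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:round}
Every round satisfies $Y_{j,k}\le\delta$. If bidder $i$ misses the round $(j,k)$, then $Y_{j,k}+P/K\le(m+2)\delta$.
\end{lemma}

\begin{proof}
The round guard is small, so \eqref{eq:rowIR} gives $Y_{j,k}\le\delta|G_{j,k}|\le\delta$.

Suppose that bidder $i$ fails the tests $(j,k,e)$ for all $e\in C$. For such an $e$ the tester has a value smaller than $a_{k,e}$. So $u_i$ is zero for him on $\ell_{j,k,e}$, and is at most $a_{k,e}$ on $\ell'_{j,k,e}$. By \eqref{eq:rowIR},
\[
\delta\,y_{j,k,e}\le\frac{\delta^2}{a_{k,e}}\cdot a_{k,e},\qquad\text{that is,}\qquad y_{j,k,e}\le\delta.
\]
The set guard $(j,k,C)$ is small, and the entries of its row sum to at most $2\delta$. Dividing its constraint \eqref{eq:rowIR} by $\delta$ gives
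\[
Y_{j,k}-\sum_{e\in C}y_{j,k,e}+\frac PK\le2\delta.
\]
The second statement follows since $|C|\le m$.
\end{proof}

We can now bound the fees. Applying \eqref{eq:rowIR} to the payers gives $P\le\sum_db_d|h_d|=L(1+\delta)$. There are $(n-1)R$ rounds, so Lemmas~\ref{lem:rest} and~\ref{lem:round} and \eqref{eq:N} give
\[
\Phi_i\le L+L\delta+(n-1)R\delta+N\delta\le L+3N\delta\le L+1.
\]
If bidder $i$ is blocked, choose $K$ rounds that he misses. Add the second inequality of Lemma~\ref{lem:round} over these rounds and the first inequality over all other rounds. The $K$ terms $P/K$ sum to $P$, so
\[
P+\sum_{j,k}Y_{j,k}\le K(m+2)\delta+(n-1)R\delta\le2N\delta,
\]
where we used $K(m+2)\le2R(m+1)\le N$. By Lemma~\ref{lem:rest}, $\Phi_i\le3N\delta\le1$. Together with Claim~\ref{clm:expost}, this proves the proposition. \qed

\end{document}
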